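\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\eps}{\varepsilon}

\title{Bidirectional Dijkstra Has the Best Possible\\ Instance-Optimality Ratio on Simple Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the number of adjacency-list queries needed to compute the distance from $s$ to $t$ in a simple graph with positive real weights, $n$ vertices, $m$ edges, and maximum degree $\Delta$.

Bertram, Jensen, Thorup, Wang, and Yan~\cite{BJTWY} analyzed the instance-optimality of bidirectional Dijkstra in eight versions of this problem. In six of them, their bounds show that no algorithm has an asymptotically better instance-optimality ratio. We prove the same for the other two.

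For directed graphs in the order-oblivious model, we show that every algorithm has ratio $\Omega(\lceil\min\{m,\Delta^2\}/n\rceil)$, matching bidirectional Dijkstra at every density. The bound $\Omega(\lceil m/n\rceil)$ was known only for $m=O(n^{3/2})$. In terms of $n$ alone, the lower bound rises from $\Omega(\sqrt n)$ to the optimal $\Omega(n)$. For directed graphs in the order-dependent model without degree queries, we improve the ratio of bidirectional Dijkstra from $O(\lceil\Delta^2/n\rceil)$ to $O(\lceil\min\{m/n,\Delta/\sqrt n\}\rceil)$, and show that this is optimal.

Both results follow from a tight trade-off that also accounts for the complexity $\tau$ of the instance. In all eight settings, bidirectional Dijkstra has the best possible guarantee in terms of $n$, $m$, $\Delta$, and $\tau$ jointly, up to constant factors in the cost and in $\tau$.
\end{abstract}

\section{Introduction}

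In the shortest-path problem we are given a graph with positive real edge weights and two vertices $s$ and $t$, and we must output the distance $d(s,t)$. Some inputs force us to read a constant fraction of the graph, but many do not. Bidirectional Dijkstra~\cite{Dantzig,Nicholson} exploits this by searching from both ends. One measure of its success is the \emph{instance-optimality ratio}~\cite{FLN}: the largest factor by which it loses, on a single input, to a correct algorithm designed with that input in mind.

\paragraph{Multigraphs and simple graphs.}
Haeupler, Hlad\'ik, Rozho\v{n}, Tarjan, and T\v{e}tek~\cite{HHRTT} proved that this ratio is constant on positively weighted multigraphs, and asked about simple graphs. Bertram, Jensen, Thorup, Wang, and Yan~\cite{BJTWY} showed that the answer depends on three choices. The graph may be directed or undirected. Degree queries may or may not be available. The adjacency lists may come in an order that belongs to the instance (\emph{order-dependent}) or in random order (\emph{order-oblivious}).

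They obtain a constant ratio in four of the eight settings: for undirected graphs that are order-oblivious or have no degree queries, and for order-oblivious directed graphs without degree queries~\cite[Theorems~4.1, 9.1, 9.3]{BJTWY}. In the two order-dependent settings with degree queries the ratio is polynomial, but they show that no algorithm does better.

\paragraph{The two remaining settings.}
For order-oblivious directed graphs with degree queries, bidirectional Dijkstra has ratio $\Theta(\lceil m/n\rceil)$. The matching lower bound for arbitrary algorithms requires $m=O(n^{3/2})$~\cite[Theorem~6.1]{BJTWY}. This leaves room for an algorithm that uses degrees cleverly and has ratio $O(\sqrt n)$ on all graphs, against $\Theta(n)$ for bidirectional Dijkstra. For order-dependent directed graphs without degree queries, the known bounds are $\Omega(\lceil\Delta/\sqrt n\rceil)$ and $O(\lceil\Delta^2/n\rceil)$. Again the gap can be as large as $\sqrt n$.

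\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}lll@{}}
\toprule
 & \textbf{Oblivious, degree queries} & \textbf{Dependent, no degree queries}\\
\midrule
Lower bound in~\cite{BJTWY} & $\Omega(\lceil m/n\rceil)$ if $m=O(n^{3/2})$ & $\Omega(\lceil\Delta/\sqrt n\rceil)$\\
Upper bound in~\cite{BJTWY} & $O(\lceil\min\{m,\Delta^2\}/n\rceil)$ & $O(\lceil\min\{m,\Delta^2\}/n\rceil)$\\
This paper & $\Theta(\lceil\min\{m,\Delta^2\}/n\rceil)$ & $\Theta(\lceil\min\{m/n,\Delta/\sqrt n\}\rceil)$\\
\bottomrule
\end{tabular}
\caption{The best instance-optimality ratio of any algorithm on simple directed graphs.}
\label{tab:ratio}
\end{table}

\paragraph{Our contribution.}
We close both gaps (Table~\ref{tab:ratio}). The following theorems concern simple directed graphs with $n$ vertices, at most $m$ edges, and in- and out-degrees at most $\Delta<n$.

\begin{theorem}\label{thm:oblivious}
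In the order-oblivious model with degree queries, every good algorithm has instance-optimality ratio $\Omega(\lceil\min\{m,\Delta^2\}/n\rceil)$. Bidirectional Dijkstra attains this bound.
\end{theorem}

\begin{theorem}\label{thm:nodegree}
In the order-dependent model without degree queries, bidirectional Dijkstra has instance-optimality ratio $O(\lceil\min\{m/n,\Delta/\sqrt n\}\rceil)$. No good algorithm has an asymptotically smaller ratio.
\end{theorem}

Theorem~\ref{thm:oblivious} builds on two ideas from~\cite[Section~6]{BJTWY}. Sinks of very large in-degree let a competitor account for all but one relevant edge by counting, and the competitor can have the location of that edge built in. In the lower bound of~\cite{BJTWY} for arbitrary algorithms, the exceptional edge ends at a vertex of unusual degree. Hence $O(n)$ queries find it, and this is what limits the ratio to $\sqrt n$. We make all degrees independent of where the edge is. The degrees then prove that it exists, but locating it is a pigeonhole search problem, for which we give a lower bound by a switching argument. The hard graphs are acyclic and have just one $s$--$t$ path, which has three edges.

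\paragraph{Related work.}
Po\v{z}ar~\cite{Pozar} proves instance-optimality on simple graphs when $n$ is unknown and only discovered vertices can be queried. For known $n$, he gives structural conditions for instance-optimality on undirected graphs. Knowledge of $n$ plays a similar role for Personalized PageRank~\cite{PPR}. The order-oblivious benchmark corresponds to the unlabeled certificates of Grossman, Komargodski, and Naor~\cite{GKN}. Ben-Eliezer, Grossman, and Naor~\cite{BGN} proved polynomial separations from that benchmark for detecting subgraphs.

\subsection{Model}

We use the model of~\cite{BJTWY} and measure only the number of queries.

\paragraph{Queries.}
Graphs are simple, weights are positive reals, and $s\ne t$. A \emph{presentation} of a graph labels its vertices by $1,\dots,n$ and orders each out-list and each in-list. An undirected graph has one list per vertex. The algorithm knows $n$ and the labels of $s$ and $t$. At unit cost it can ask for the length of any list, or for the entry at any position of it. An entry consists of a neighbor and an edge weight.

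In the \emph{no-degree} model, lists can only be read sequentially, and a query past the end returns null. Our results for this model hold whether or not an algorithm may query vertices that it has not yet seen.

\paragraph{Good algorithms and instance complexity.}
A randomized algorithm is \emph{good} if it outputs $d(s,t)$ with probability at least $9/10$ on every presentation of every graph. In the order-dependent model, an instance $I$ is a presentation, and $\cost_\A(I)$ is the expected number of queries of $\A$ on it. In the order-oblivious model, an instance is a weighted graph with terminals, and the expectation is also over a uniformly random presentation.

The \emph{instance complexity} is $\tau(I)=\inf_\A\cost_\A(I)$, taken over good algorithms. A good algorithm tuned for one instance is called \emph{instance-smart}. The ratio of $\A$ on a class of instances is the supremum of $\cost_\A(I)/\tau(I)$ over that class.

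For the order-dependent no-degree model, \cite[Section~1.2]{BJTWY} gives the competitor the best ordering of the graph and the algorithm under study the worst. Our upper bound holds under that convention too. Our lower bound holds even when both receive the same ordering.

\subsection{Additional results}

Another algorithm might still improve on bidirectional Dijkstra for instances of some particular difficulty, say those with $\tau=o(n)$. We rule this out in each setting where the ratio is not constant. Define a threshold $\Lambda$ and a function $F$ as follows.

\begin{center}\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{@{}llll@{}}
\toprule
 & \textbf{Setting} & $\Lambda$ & $F$\\
\midrule
(D) & directed, degree queries, either order model & $n-\Delta$ & $\min\{m,\ \Delta^2,\ \tau^2,\ \tau m/n\}$\\
(U) & undirected, degree queries, order-dependent & $n$ & $\min\{m,\ \Delta^2,\ (\tau\Delta)^{2/3}\}$\\
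(N) & directed, no degree queries, order-dependent & $n$ & $\min\{m,\ \Delta^2,\ \Delta\sqrt\tau\}$\\
\bottomrule
\end{tabular}
\end{center}

\begin{theorem}\label{thm:tradeoff}
In each of these settings, let $\mathcal I$ be the class of instances with $n$ vertices, at most $m$ edges, degrees at most $\Delta<n$, and instance complexity at most $\tau$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Bidirectional Dijkstra makes $O(\tau+F)$ queries on every instance in $\mathcal I$. If $\tau\le\Lambda/200$, it makes $O(\tau)$ queries.
\item If $\tau\ge200\Lambda$, $m\ge200n$, and $\Delta\ge200$, then every good algorithm has cost $\Omega(F)$ on some instance in $\mathcal I$.
\end{enumerate}
\end{theorem}

If $m<200n$ or $\Delta<200$, part~(a) already gives cost $O(\tau)$. So the theorem leaves only constant factors undetermined, in the cost and in the position of the threshold. For example, in setting~(D) bidirectional Dijkstra always makes $O(\tau^2)$ queries, and for each $200\le\tau<n$ every good algorithm needs $\Omega(\tau^2)$ on some instance of complexity at most $\tau$.

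Setting~(U) is included to complete the classification. Its upper bound is from~\cite{BJTWY}, and its lower bound extends their construction from $\tau=\Theta(n)$ to larger $\tau$.

\begin{proof}[Proof of Theorems~\ref{thm:oblivious} and~\ref{thm:nodegree} from Theorem~\ref{thm:tradeoff}]
The lower bounds are trivial if $m<200n$ or $\Delta<\max\{200,\sqrt n\}$. Otherwise apply part~(b) with $\tau=200n$. Then $F=\min\{m,\Delta^2\}$ in~(D), and $F\ge\min\{m,\Delta\sqrt n\}$ in~(N). Dividing by $\tau$ gives the claims.

For the upper bounds, apply part~(a) with $\tau=\tau(I)$, assuming without loss of generality that $m\le n^2$. In~(D) we have $F/\tau\le m/n$, which is at most $4\Delta^2/n$ if $\Delta>n/2$. If $\Delta\le n/2$, then either $\tau\le n/400$ and the ratio is constant, or $F/\tau\le400\Delta^2/n$. In~(N), either $\tau\le n/200$ and the ratio is constant, or $F/\tau=O(\min\{m/n,\Delta/\sqrt n\})$.
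\end{proof}

\subsection{Paper Organization}

Section~\ref{sec:dijkstra} recalls two properties of bidirectional Dijkstra, and Section~\ref{sec:framework} sets up the indistinguishability argument. Section~\ref{sec:directed} contains the main construction, which gives the lower bound in~(D). Section~\ref{sec:undirected} gives the lower bound in~(U), and Section~\ref{sec:upper} the upper bounds in both. Section~\ref{sec:nodegree} treats~(N).

\section{Properties of Bidirectional Dijkstra}\label{sec:dijkstra}

By bidirectional Dijkstra we mean~\cite[Algorithm~2]{BJTWY}. It runs Dijkstra's algorithm forward from $s$ and backward from $t$, relaxing one edge on each side in turn. Writing $\hat d$ for tentative distances, it maintains $\mu=\min_x(\hat d(s,x)+\hat d(x,t))$. It returns $\mu$ when one search is exhausted, or when the vertices $u_s,u_t$ currently being scanned satisfy $\hat d(s,u_s)+\hat d(u_t,t)\ge\mu$. It needs only sequential access to the lists.

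Let $E_s$ and $E_t$ be the sets of edges relaxed by the forward and backward searches. In undirected graphs these are ordered pairs. Let $V_s$ be the set of tails of $E_s$, let $V_t$ be the set of heads of $E_t$, and put $L=\min\{|E_s|,|E_t|\}$.

\begin{lemma}[{\cite[Lemmas~2.2 and~2.3]{BJTWY}}]\label{lem:dijkstra}
Bidirectional Dijkstra makes $O(L+1)$ queries. Moreover, $d(s,u)+d(v,t)<d(s,t)$ for all $u\in V_s$ and $v\in V_t$.
\end{lemma}

In particular, $V_s$ and $V_t$ are disjoint.

\section{The Analysis Framework}\label{sec:framework}

\subsection{Lower Bounds}

We repeatedly use the following standard observation.

\begin{lemma}\label{lem:distinguish}
Let $P$ and $P'$ be presentations with the same $n$ and the same labels for $s$ and $t$, but with different $s$--$t$ distances. With probability at least $4/5$, a good algorithm running on $P$ makes a query that $P'$ answers differently.
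\end{lemma}

\begin{proof}
Run the algorithm on both with the same random bits. With probability at least $4/5$ both outputs are correct. They then differ, so the two runs must have diverged.
\end{proof}

Every $P$ has such a $P'$, so the expected cost of a good algorithm is always at least $4/5$.

\subsection{Upper Bounds}\label{sec:cold}

Consider an instance with graph $G=(V,E)$ and complexity at most $\tau$. In either order model there are a good algorithm $\A$ and a presentation $P$ of $G$ on which $\A$ has expected cost $q\le2\tau$; in the order-oblivious model this follows by averaging. Fix any run of bidirectional Dijkstra on $G$, not necessarily on $P$. Our task is to bound $L$ in terms of $q$.

A query \emph{touches} the vertex at which it is made, and the edge and neighbor that it returns, if any. In the no-degree model, a query that returns null also touches the \emph{end} of that list. A vertex, edge, or end is \emph{cold} if $\A$ touches it on $P$ with probability less than $1/10$, and \emph{hot} otherwise. There are at most $10q$ hot edges and at most $20q$ hot vertices.

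Suppose $G$ is directed, $u\in V_s$, and $v\in V_t$. By Lemma~\ref{lem:dijkstra} we can choose $\eps>0$, smaller than all weights of $G$, such that $d(s,u)+2\eps+d(v,t)<d(s,t)$. A \emph{hidden shortcut} from $u$ to $v$ is a presentation $P'$ of a simple graph $G'$ on the same labeled vertices such that:
\begin{enumerate}[label=(\roman*)]
\item every edge of $G$ that neither leaves $u$ nor enters $v$ is in $G'$, with no larger weight;
\item $G'$ has a $u$--$v$ path of one or two edges, each of weight $\eps$;
\item there are at most five cold objects such that every query answered differently by $P$ and $P'$ touches one of them in $P$.
\end{enumerate}
The shortcuts we build are variants of Constructions (a)--(c) in~\cite[Section~3]{BJTWY}.

\begin{lemma}\label{lem:shortcut}
Hidden shortcuts do not exist. In particular, no cold edge goes from $V_s$ to $V_t$.
\end{lemma}

\begin{proof}
A shortest $s$--$u$ path in $G$ uses no edge leaving $u$. It also avoids $v$, as otherwise $d(s,t)\le d(s,u)+d(v,t)$. So it survives in $G'$, and by symmetry so does a shortest $v$--$t$ path. By~(ii), the $s$--$t$ distance is smaller in $G'$ than in $G$. By~(iii), $\A$ notices a difference with probability less than $1/2$, contradicting Lemma~\ref{lem:distinguish}. For the last claim, lowering the weight of such an edge to $\eps$ would give a hidden shortcut.
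\end{proof}

\section{Order-Oblivious Instance-Non-Optimality for Directed Graphs}\label{sec:directed}

The lower bound in setting~(D) comes from the following theorem.

\begin{theorem}\label{thm:family}
Let $h\ge6$ and $r,z\ge1$ be integers, let $k=rh-1$, and let $n\ge2+2k+2h+z$. There is a family of simple directed acyclic graphs with $n$ vertices, at most $n+2h(n-z)$ edges, and degrees at most $n-z$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each member there is a deterministic algorithm, correct on all inputs, that makes at most $10(k+z)$ queries on every presentation of that member.
\item For every good algorithm there is a member on which it has expected cost at least $rh^2/45$ under a uniformly random presentation.
\end{enumerate}
\end{theorem}

We first analyze a search problem on arrays, and then embed two copies of it in a graph.

\subsection{A Pigeonhole Search Problem}

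A \emph{board} is a $k\times h$ array with entries in $\{0,1,\star\}$ such that each row contains exactly one $0$, the array contains exactly one $\star$, and each column contains exactly $r$ entries other than $1$. Thus $rh=k+1$ such entries are spread over $k$ rows, and the star lies in the row that receives two. Boards exist: put the star in cell $(1,1)$, and the $0$ of row $i$ in column $1+(i\bmod h)$.

\begin{lemma}\label{lem:board}
Suppose an adaptive algorithm probes cells of a uniformly random board, using randomness independent of the board. If $N$ is the number of distinct $1$-cells it probes, then
\[
\Pr[\text{the star is probed}]\le\frac{12\,\E[N]}{r(h-2)(h-3)}\le\frac{36\,\E[N]}{rh^2}.
\]
\end{lemma}

\begin{proof}
By averaging we may assume that the algorithm is deterministic. A \emph{frame} of a board is a tuple $(i_1,i_2,i_3;j_1,j_2,j_3,j_4)$ of distinct rows and distinct columns whose subarray, in this order, is
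\[
\begin{pmatrix}\star&0&1&1\\ 1&1&0&1\\ 1&1&1&0\end{pmatrix}.
\]
The board determines $i_1,j_1,j_2$. There are $(h-2)(h-3)$ choices for $(j_3,j_4)$. Each of these two columns contains exactly $r$ zeros, none in row $i_1$, and any choice of one zero from each completes a frame. So every board has exactly $r^2(h-2)(h-3)$ frames.

Choose a frame uniformly at random, without showing it to the algorithm. The pair (board, frame) is then uniform over all such pairs. Write $I=\{i_1,i_2,i_3\}$ and $J=\{j_1,j_2,j_3,j_4\}$.

Condition on the unordered sets $I,J$ and on all entries outside $I\times J$. However its rows and columns are permuted, the displayed pattern has one star, one $0$ per row, and one entry other than $1$ per column. Hence each of the $3!\cdot4!$ ways to order $I$ and $J$ gives exactly one valid pair consistent with the conditioning, and these orders are equally likely. In particular, $(i_2,j_4)$ is uniform over the twelve cells of $I\times J$. The conditioning determines whether the algorithm ever probes $I\times J$, and which of its cells is probed first. Averaging over the conditioning,
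\begin{align*}
\Pr[\text{the star is probed}]
&\le\Pr[\text{some cell of }I\times J\text{ is probed}]\\
&=12\Pr[(i_2,j_4)\text{ is the first probed cell of }I\times J]\\
&\le12\Pr[(i_2,j_4)\text{ is probed}].
\end{align*}

Now condition on the board instead. This fixes the set of probed cells. The cell $(i_2,j_4)$ determines $j_3$ and leaves $r$ choices for $i_3$. It is therefore uniform over a set of $r(h-2)(h-3)$ cells, all containing $1$, and it is probed with probability at most $N/(r(h-2)(h-3))$. This proves the first inequality. The second holds because $h\ge6$.
\end{proof}

\subsection{The Graphs}

Given boards $X$ and $Y$, we define a graph $G(X,Y)$. Its vertices are $s$, $t$, the sets
\begin{gather*}
S=\{x_1,\dots,x_k\},\qquad T=\{y_1,\dots,y_k\},\\
B=\{b_1,\dots,b_h\},\qquad C=\{c_1,\dots,c_h\},
\end{gather*}
a set $Z$ of $z$ vertices, and further vertices to make $n$ in total. Let $R=V\setminus(S\cup B\cup Z)$. Thus $R$ contains $s$, $t$, $T$, and $C$.

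The following \emph{fixed} edges do not depend on the boards:
\begin{itemize}
\item an edge $(s,x_i)$ of weight $i$ and an edge $(y_i,t)$, for each $i$;
\item all edges from $R$ to $B$, where those leaving $s$ have weight $k+1$;
\item a path that starts at $s$ and runs through $Z$, whose first edge has weight $k+2$.
\end{itemize}
The boards supply the other edges:
\begin{itemize}
\item $(x_i,b_j)$ whenever $X_{ij}=1$, and $(c_j,y_i)$ whenever $Y_{ij}=1$;
\item the \emph{bridge} $(x_\alpha,y_\beta)$, where $\alpha$ and $\beta$ are the rows of the stars in $X$ and $Y$.
\end{itemize}
Unspecified weights are $1$. The graph is simple and acyclic, and its only $s$--$t$ path is $s,x_\alpha,y_\beta,t$.

Each $x_i$ has out-degree $h-1$, and each $y_i$ has in-degree $h-1$. Each $b_j$ has in-degree $|R|+k-r$, and each $c_j$ has out-degree $h+k-r$. All other lists contain only fixed edges. Hence \emph{no degree depends on the boards}.

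A vertex outside $Z$ has at most $n-z-1$ neighbors outside $Z$ and at most one inside, so all degrees are at most $n-z$. At most $h(n-z)$ edges enter each of the sets $B$ and $T$, and there are $2k+z\le n$ other edges.

\subsection{The Instance-Smart Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:family}(i)]
The algorithm has $h,r,z$, and $\alpha$ built in. It performs the checks below. If any check fails, it runs Dijkstra's algorithm instead.
\begin{enumerate}
\item Read the out-list of $s$. Check that it consists of one edge of each weight $1,\dots,k$, exactly $h$ edges of weight $k+1$, and one edge of weight $k+2$. Their heads define $S=\{x_1,\dots,x_k\}$, the set $B$, and the first vertex of $Z$.
\item Follow the path from that vertex. Check that it has $z$ distinct vertices, each of out-degree $1$ except the last, which has out-degree $0$. Call this set $Z$, and check that $S$, $B$, $Z$, and $\{s,t\}$ are disjoint. Let $R=V\setminus(S\cup B\cup Z)$. Its size is known, since $n$ is.
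\item Check that each vertex of $S$ has out-degree $h-1$, and that each vertex of $B$ has out-degree $0$ and in-degree $|R|+k-r$.
\item Read the out-list of $x_\alpha$, and check that it contains a vertex $y\in R\setminus\{s,t\}$. Read the out-list of $y$, and check that its out-neighbors are exactly $B\cup\{t\}$.
\end{enumerate}
If all checks pass, it outputs the length of the path $s,x_\alpha,y,t$.

Consider any simple graph that passes the checks. No edge enters $B$ from $B\cup Z$, and by simplicity at most $h|R|$ enter it from $R$. The number of edges from $S$ to $B$ is therefore at least
\[
h(k-r)=hk-(k+1)=k(h-1)-1.
\]
Exactly $k(h-1)$ edges have their tail in $S$, so $(x_\alpha,y)$ is the only one whose head is outside $B$. No vertex of $B\cup Z$ can reach $t$. Hence $s,x_\alpha,y,t$ is the only $s$--$t$ path, and the output is correct.

Every presentation of $G(X,Y)$ passes the checks. The four steps use at most
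\[
(k+h+2)+2z+(k+2h)+(2h+1)\le10(k+z)
\]
queries, since $h\le k+1$ and $k\ge5$.
\end{proof}

\subsection{The Lower Bound for Every Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:family}(ii)]
Let $X$ and $Y$ be independent uniformly random boards. Run a good algorithm $\A$ on a uniformly random presentation of $G(X,Y)$, and let $Q$ be its number of queries. Changing the weight of the bridge changes $d(s,t)$. So by Lemma~\ref{lem:distinguish}, some query returns the bridge with probability at least $4/5$.

We simulate this run by probing the boards. Choose the vertex labels uniformly at random. Give each list a set of \emph{candidates} that does not depend on the boards. It consists of the fixed edges of the list, together with
\begin{itemize}
\item the cells of row $i$ of $X$, for the out-list of $x_i$;
\item the cells of column $j$ of $X$, for the in-list of $b_j$;
\item the cells of row $i$ of $Y$, for the in-list of $y_i$;
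\item the cells of column $j$ of $Y$, for the out-list of $c_j$.
\end{itemize}
A candidate is \emph{real} if it is a fixed edge, a $1$-cell, or a star in a list that corresponds to a row. The real candidates of a list correspond bijectively to its entries, with a star representing the bridge. Order the candidates of each list independently and uniformly at random.

Degree queries and queries past the end of a list need no probes, because the degrees are fixed. Repeated queries receive their earlier answers. When $\A$ asks for a new position of a list, we advance through the candidates of that list, probing cells as we meet them, and return the entry of the next real candidate. For fixed boards, the real candidates of the lists appear in independent uniform orders. So, given all earlier answers, each new answer is uniform among the entries not yet returned from that list. This is exactly the distribution of answers under a uniformly random presentation.

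Stop the simulation as soon as a star is probed. Until then, every answer is determined by the probed cells and by randomness independent of the boards. The bridge cannot be returned without probing a star, so a star is probed with probability at least $4/5$.

Let $N_X$ and $N_Y$ count the distinct $1$-cells probed in the two boards. Each query probes at most one $1$-cell, so $N_X+N_Y\le Q$. Apply Lemma~\ref{lem:board} to each board, treating the other as part of the algorithm's randomness. This gives
\[
\frac45\le\frac{36\,(\E[N_X]+\E[N_Y])}{rh^2}\le\frac{36\,\E[Q]}{rh^2}.
\]
Thus $\E[Q]\ge rh^2/45$, and the same bound holds for some fixed pair of boards.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}(b) in setting (D)]
Put $\kappa=\min\{\tau,\Delta\}/20\ge10$, and choose
\[
z=n-\Delta,\qquad h=\Bigl\lfloor\min\Bigl\{\kappa,\frac m{4\Delta}\Bigr\}\Bigr\rfloor\ge10,\qquad r=\lfloor\kappa/h\rfloor\ge1.
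\]
Then $\kappa/2\le rh\le\kappa$ and $2+2k+2h\le4\kappa\le\Delta$, so Theorem~\ref{thm:family} applies. Its graphs have degrees at most $\Delta$ and at most $n+2h\Delta\le m$ edges. In both order models their complexity is at most $10(k+z)\le\tau/2+\tau/20\le\tau$. Every good algorithm has order-oblivious cost at least
\[
\frac{rh^2}{45}\ge\frac{\kappa h}{90}
=\Omega\bigl(\min\{\tau^2,\Delta^2,\tau m/\Delta,m\}\bigr)=\Omega(F)
\]
on one of them. For the order-dependent model, take a presentation on which its cost is at least the average.
\end{proof}

\section{Order-Dependent Instance-Non-Optimality for Undirected Graphs}\label{sec:undirected}

Here we use the graph of~\cite[Theorem~7.2]{BJTWY} with different part sizes, together with the swapping argument of~\cite[Lemma~3.1]{BJTWY}.

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}(b) in setting (U)]
The assumptions give $F\ge200^2$. Put
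\[
a=\lfloor\sqrt F/10\rfloor,\qquad D=\lfloor\Delta/2\rfloor,\qquad b=\lceil a^2/D\rceil.
\]
Then $b\le a\le\Delta/10$. Take disjoint sets $S,T,B$ of sizes $a,b,D$. Make $S\cup T$ a clique, join $s$ to all of $S$, and join each vertex of $B\cup\{t\}$ to all of $T$. Edges between $S$ and $T$ have weight $2$ and the others have weight $1$, so $d(s,t)=4$. This uses at most $\Delta$ vertices, and we leave the rest isolated. The number of edges is at most $4a^2+n\le m$.

Fix a presentation. An instance-smart algorithm reads all degrees, the lists of $s$ and $t$, and the $ab$ edges between $S$ and $T$ at their known positions. It runs Dijkstra's algorithm if any answer is unexpected, and otherwise outputs $4$.

To see that this is correct, suppose all answers are as expected. A vertex of $T$ is not adjacent to $s$, so its degree forces it to be adjacent to every other non-isolated vertex. The degrees in $B$ then show that $B$ has no neighbors outside $T$. Every $s$--$t$ path must therefore use an edge at $s$, an edge between $S$ and $T$, and an edge at $t$. So $d(s,t)=4$. The checks cost $n+a+b+ab\le\tau$, because $ab\le a+a^3/D\le a+3\tau/1000$.

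Now run a good algorithm on a uniformly random presentation. Let $p_x(e)$ be the probability that it reads edge $e$ in the list of $x$, and let $q_x$ be its expected number of queries at $x$. If a run reads $e$ but not $e'$ in this list, then exchanging their positions yields a run that reads $e'$ there. Hence $p_x(e)\le2p_x(e')$, and summing over $e'$ gives $p_x(e)\le2q_x/\deg(x)$.

Lowering the weight of any edge between $S$ and $T$ changes the answer, so each is read with probability at least $4/5$. Degrees are at least $a$ in $S$ and at least $D$ in $T$. Summing over these edges and using $bD\ge a^2$,
\[
\frac45\,ab\le\frac{2b}{a}\sum_{x\in S}q_x+\frac{2a}{D}\sum_{y\in T}q_y\le\frac{2b}{a}\sum_{x\in S\cup T}q_x.
\]
So some presentation has cost at least $2a^2/5=\Omega(F)$.
\end{proof}

\section{Matching Upper Bounds}\label{sec:upper}

We keep the notation of Section~\ref{sec:cold}. Recall that $4/5\le q\le2\tau$.

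\subsection{Directed Graphs}

The first lemma is~\cite[Lemma~8.4]{BJTWY}, whose short proof we include. The second refines~\cite[Theorem~8.3]{BJTWY} by counting only those high-degree vertices that are hot. This refinement gives the term $\tau^2$.

\begin{lemma}\label{lem:swap}
$L\le10q+3\Delta^2$.
\end{lemma}

\begin{proof}
Otherwise $E_s$ contains a cold edge $(u,u')$, and $E_t$ contains more than $3\Delta^2$ cold edges. At most $\Delta^2$ edges $(v',v)$ have $(u,v)\in E$, at most $\Delta^2$ have $(v',u')\in E$, and at most $\Delta$ have $v'=u'$. Choose a cold edge $(v',v)\in E_t$ of none of these kinds. Replace $(u,u')$ and $(v',v)$ by $(u,v)$ and $(v',u')$, both of weight $\eps$, reusing the same four list positions. The graph stays simple and no degree changes. This is a hidden shortcut, contradicting Lemma~\ref{lem:shortcut}.
\end{proof}

A \emph{hub} is a hot vertex whose in-degree or out-degree exceeds $n-30q$.

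\begin{lemma}\label{lem:hub}
If $q\le n/100$ and there are $H$ hubs, then $L\le10q+20qH$.
\end{lemma}

\begin{proof}
There are at least $n-20q\ge80q\ge64$ cold vertices. For a hot vertex that is not a hub, at least $10q\ge8$ cold vertices are not in-neighbors of it, and at least $8$ are not out-neighbors.

Call $u\in V_s$ \emph{loose} if it is cold, or if it has a cold out-edge $(u,u')$ whose head is not a hub. Symmetrically, call $v\in V_t$ loose if it is cold, or if it has a cold in-edge $(v',v)$ whose tail is not a hub. If $V_s$ has no loose vertex, then $|V_s|\le20q$, and every edge of $E_s$ is hot or ends at a hub. This gives the claimed bound. The same reasoning applies if $V_t$ has no loose vertex.

Suppose instead that $u\in V_s$ and $v\in V_t$ are loose. Fix a witness $(u,u')$ if $u$ is hot, and a witness $(v',v)$ if $v$ is hot. By Lemma~\ref{lem:shortcut}, $u'\ne v$ and $v'\ne u$. Choose a cold vertex $w$ different from the at most four vertices named so far. We create an edge $(u,w)$ of weight $\eps$ by the first applicable rule.
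\begin{enumerate}
\item If $(u,w)\in E$, lower its weight.
\item If $u$ is cold, append $(u,w)$ to the out-list of $u$ and the in-list of $w$.
\item Put $(u,w)$ in the position of $(u,u')$ in the out-list of $u$, and append it to the in-list of $w$. If $u'$ is cold, delete $(u,u')$ from the in-list of $u'$. Otherwise choose a cold vertex $w_1$, not named so far, with $(w_1,u')\notin E$. Put a new edge $(w_1,u')$ in the position of $(u,u')$ in the in-list of $u'$, and append it to the out-list of $w_1$.
\end{enumerate}
Create $(w,v)$ symmetrically, using a further cold vertex $w_2$ if needed. Both $w_1$ and $w_2$ can be chosen, since at most six of at least eight candidates have already been named.

The two operations change different lists. The added edges are distinct, are not loops, and were absent from $G$. A query whose answer is changed by the first operation touches $w$, or $u$ under rule~2, or one of two cold objects under rule~3: the edge $(u,u')$, and either $u'$ or $w_1$. The second operation likewise needs at most two cold objects besides $w$. We have built a hidden shortcut, a contradiction.
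\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}(a) in setting (D)]
We have $L\le m$, and $L=O(q+\Delta^2)$ by Lemma~\ref{lem:swap}. If $q\le n/100$, each hub has degree above $0.7n$, so $H\le\min\{20q,3m/n\}$. Lemma~\ref{lem:hub} then gives
\[
L=O\bigl(q+\min\{q^2,qm/n\}\bigr).
\]
If $q>n/100$, the same bound follows from $L\le\min\{n^2,m\}$. Together these give $L=O(\tau+F)$. Finally, if $\tau\le(n-\Delta)/200$, then $q\le(n-\Delta)/100$. In this case there are no hubs, and $L\le10q$.
\end{proof}

\subsection{Undirected Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}(a) in setting (U)]
Let $Q\le3q$ be the expected total number of vertices and edges that $\A$ visits. We use two results of~\cite[Lemmas~8.11 and~8.12]{BJTWY} for undirected graphs. If $Q<L/10$, then $Q\ge n/10$. If $Q<L/40$, then $L/Q=O(\Delta/\sqrt L)$.

The first gives $L=O(\tau)$ when $\tau\le n/200$. The second gives $L=O(\tau+(\tau\Delta)^{2/3})$ in all cases. Since $L\le2m$ and $(\tau\Delta)^{2/3}\le\max\{\tau,\Delta^2\}$, we get $L=O(\tau+F)$.
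\end{proof}

\section{No Degree Queries}\label{sec:nodegree}

\subsection{The Upper Bound}

Without degree queries, an edge can be hidden at the ends of any two unfinished lists. A competitor must therefore see an edge for every pair of unfinished lists on opposite sides. This leaves only $O(\sqrt\tau)$ unfinished lists on one of the sides.

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}(a) in setting (N)]
Let $U_s$ be the set of vertices in $V_s$ whose out-list has a cold end. Define $U_t\subseteq V_t$ in the same way using in-lists. Touching the end of a list requires reading all of it, so the lists with hot ends have total length at most $10q$. Hence
\begin{equation}\label{eq:unfinished}
L\le10q+\Delta\min\{|U_s|,|U_t|\}.
\end{equation}

Let $u\in U_s$ and $v\in U_t$. If $(u,v)\notin E$, appending this edge with weight $\eps$ to both lists would give a hidden shortcut. So $(u,v)$ is an edge, and it is hot by Lemma~\ref{lem:shortcut}. It follows that $|U_s||U_t|\le10q$, and~\eqref{eq:unfinished} gives $L\le10q+\Delta\sqrt{10q}$. Since $L\le m$ and $\Delta\sqrt\tau\le\max\{\tau,\Delta^2\}$, we get $L=O(\tau+F)$.

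Now let $\tau\le n/200$, so that at least $n-20q\ge64$ vertices are cold. Suppose there are $u\in U_s$ and $v\in U_t$, and take a cold vertex $w\notin\{u,v\}$. For each of $(u,w)$ and $(w,v)$, lower its weight to $\eps$ if it exists, and otherwise append it to its two lists with weight $\eps$. Every affected query touches $w$ or one of the two cold ends, so this is a hidden shortcut. Thus $U_s$ or $U_t$ is empty, and $L\le10q$.
\end{proof}

\subsection{The Lower Bound}

In~\cite[Theorem~9.2]{BJTWY}, the competitor finds the useful edges at the front of the lists, while the other algorithm receives them in a different order. When both receive the same order, we instead hide which list is worth reading to the end.

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}(b) in setting (N)]
Put
\[
p=\bigl\lfloor\min\{\sqrt\tau,\Delta,\sqrt m\}/10\bigr\rfloor,\qquad
D=\bigl\lfloor\min\{\Delta,m/p\}/10\bigr\rfloor.
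\]
Both are at least $20$. Also $pD=\Omega(\min\{p\Delta,m\})=\Omega(F)$, because $\Delta\sqrt m\ge\min\{\Delta^2,m\}$.

Take vertices $s=v_0,v_1,\dots,v_p=t$ and sets $B,C$ of size $D$. Let $Z$ consist of the remaining vertices. Add the edges $(v_i,v_j)$ for all $i<j$, the edges from every $v_i$ to all of $B$, the edges from all of $C$ to every $v_i$, and a path from $s$ through $Z$. Degrees are at most $p+D+1\le\Delta$, and there are at most $p^2+4pD+n\le m$ edges.

Call $(v_{i-1},v_i)$ \emph{link} $i$, and call $(v_i,v_j)$ with $j\ge i+2$ a \emph{skip}. In every list, put the skips first and the link, if there is one, last. In the presentation $P_0$, links have weight $1$ and all other edges have weight $p+1$. For $1\le i\le p$, obtain $P_i$ by raising the weight of link $i$ to $p+1$. The $s$--$t$ distance is $p$ in $P_0$ and $p+1$ in $P_i$.

For $i\ge1$, an instance-smart algorithm for $P_i$ first reads the out-list of $s$, the in-list of $t$, and the out-lists along $Z$. It has then seen all $n$ vertices. It checks that the out-lists in $B$ and the in-lists in $C$ are empty, reads all skips, and reads the whole out-list of $v_{i-1}$. If any answer differs from that of $P_i$, it runs Dijkstra's algorithm, reusing the entries already read.

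Otherwise every $s$--$t$ path stays in $\{v_0,\dots,v_p\}$, so it uses an edge $(v_j,v_{j'})$ with $j<i\le j'$. For each such pair the algorithm has seen an edge of weight $p+1$, and by simplicity there is no other. One of these edges is $(s,t)$, so it can correctly output $p+1$. This shows that $\tau(P_i)\le6n+p^2\le\tau$.

Now run a good algorithm $\A$ on $P_0$, and let $N$ be the number of distinct links it reads. Lemma~\ref{lem:distinguish} gives $\E[N]\ge4p/5$. Distinct links lie in distinct lists, each behind at least $D$ other entries. So if link $i$ is the $j$th link to be read, at least $jD$ queries come before it. With the same random bits, $\A$ makes those queries on $P_i$ as well. Therefore
\[
\sum_{i=1}^p\cost_\A(P_i)\ge D\,\E\Bigl[\frac{N(N+1)}2\Bigr]\ge\frac D2\,(\E[N])^2\ge\frac{8}{25}\,Dp^2 .
\]
Hence $\cost_\A(P_i)\ge8pD/25=\Omega(F)$ for some $i\ge1$.
\end{proof}

\end{document}
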